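\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bp}{\bar P}
\newcommand{\bq}{\bar Q}
\newcommand{\tp}{\tilde P}
\newcommand{\Tstd}{T_{\mathrm{std}}}

\title{Metropolis--Hastings couplings with prescribed\\ proposal or acceptance steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Leary and Wang proved that every coupling of two Metropolis--Hastings (MH) transitions arises from some proposal coupling, followed by acceptance decisions that have the MH rate on average. We strengthen both halves of this representation, for any number $k$ of chains. First, we identify all proposal couplings that generate a given transition coupling. Second, we show that each of them, used with the exact MH acceptance rates, can reproduce the given coupling to within $\chi^2$ divergence $k$, and that this constant is optimal. We then determine the worst-case cost of exact acceptance rates. If some Markovian coupling of two chains meets in expected time $T$, then one with exact rates meets in expected time at most $eT3^T$, and there are Metropolis chains for which time $e^{cT}$ is necessary.
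\end{abstract}

\section{Introduction}

A coupling of two Markov chains that meets quickly gives a bound on the mixing time, a convergence diagnostic \cite{Johnson,BJV}, and an unbiased estimator \cite{JOA}. For the Metropolis--Hastings (MH) algorithm, the usual construction couples the two proposals and then accepts each with its MH probability, most often by means of a common uniform variable \cite{Johnson,Eberle,JOA,OLeary}. We call such couplings \emph{standard}.

O'Leary and Wang \cite[Theorem 2.2]{OW} showed that, on a Polish space, every coupling of an MH kernel with itself consists of a coupled proposal step and a coupled acceptance step. Their theorem does not let the user prescribe either step. It supplies one proposal coupling, built from the transition coupling, and does not say which others would serve. Its acceptance step need not be standard: the chance of accepting one proposal may depend on the other proposal, and it equals the MH rate only after averaging. In this paper we determine what can be achieved when either step is prescribed.

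For the proposal step, we show that a proposal coupling generates a transition coupling exactly when it dominates that coupling in a joint version of the Peskun order. For two chains this amounts to two inequalities on rectangles. We also compute the largest one-step meeting probability available from a given proposal coupling, and we decide which maximal transition couplings come from maximal proposal couplings. An example in \cite{OW} shows that some do not.

For the acceptance step, the strongest possible statement would be that every coupling is standard. This fails, since standard couplings need not reach the maximal one-step meeting probability \cite{WOJ}. The gaps reported so far are modest. Wang, O'Leary and Jacob \cite{WOJ} observe mean meeting times of about 75 against 61 in one example. Phan, Flamich, Khisti and Asoodeh \cite{PFKA} obtain better one-step matching guarantees for several chains by leaving the standard class. Papp and Sherlock \cite{PS}, whose product couplings are standard, find numerically that very little is lost for high-dimensional Gaussian targets. One might therefore hope that standard couplings are always optimal up to a constant, or at least up to a polynomial.

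We show that this is false and find the correct order. Every coupling of $k$ chains lies within $\chi^2$ divergence $k$ of a standard one, and $k$ cannot be lowered. For two chains, the best standard meeting time is at most exponential in the best Markovian meeting time, with no dependence on the state space, target or proposal. An exponential gap does occur, even with simple random walk proposals and acceptance probabilities as close to one as we like. This is a gap inside the class of Markovian couplings, so it differs from the gap between Markovian coupling and mixing found by Kumar and Ramesh \cite{KR}.

Section~\ref{sec:main} fixes the setting, states the representation theorem, and proves it through a series of lemmas. Section~\ref{sec:max} treats maximal couplings, and Section~\ref{sec:time} proves the two bounds on meeting times. Section~\ref{sec:disc} lists what remains open. The appendix contains two small examples.

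\section{Metropolis--Hastings kernel couplings}\label{sec:main}

The main result of this section is Theorem~\ref{thm:main}. Lemma~\ref{lem:prop} produces a proposal coupling. Lemmas~\ref{lem:finite} and~\ref{lem:limit} produce an acceptance step for any suitable proposal coupling, and Lemma~\ref{lem:repair} converts that step into a standard one.

\subsection{Notation and setting}

Let $(\X,\F)$ be a measurable space in which $\F$ is generated by a sequence of sets $E_1,E_2,\dots$ that separates points. Singletons and the diagonal are then measurable. Every Polish space qualifies, but we use no topology and no base measure. For finite measures we write $|\mu|$ for total mass and $\mu\wedge\nu$ for the largest measure below both. For probability measures, $\chi^2(\mu\,\|\,\nu)=\int (d\mu/d\nu)\,d\mu-1$ if $\mu\ll\nu$, and $\chi^2(\mu\,\|\,\nu)=\infty$ otherwise.

Fix $k\ge2$. For $i=1,\dots,k$, let $Q_i$ be a Markov kernel on $\X$, and let $a_i:\X^2\to[0,1]$ be measurable with $a_i(x,x)=1$. Following \cite{OW}, we call
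\[
P_i(x,A)=\int_A a_i(x,u)\,Q_i(x,du)+1(x\in A)\int\big(1-a_i(x,u)\big)\,Q_i(x,du)
\]
an \emph{MH-like} kernel. Joint measurability of $a_i$ is no restriction. By a theorem of Doob \cite[V.58]{DM}, the density of one finite kernel with respect to another has a jointly measurable version when the target space is countably generated.

We write $s=(x_1,\dots,x_k)$ for the current states, and $\bp_s=\bp(s,\cdot)$ for a kernel $\bp$ on $\X^k$. The set $\Gamma(P_1,\dots,P_k)$ of \emph{transition couplings} consists of the Markov kernels $\bp$ such that $\bp_s$ has marginals $P_i(x_i,\cdot)$ for every $s$. The set $\Gamma(Q_1,\dots,Q_k)$ of \emph{proposal couplings} is defined likewise. Given $s$, proposals $z\in\X^k$ and indicators $b\in\{0,1\}^k$, let $F_b(z)$ have $i$th coordinate $z_i$ if $b_i=1$ and $x_i$ if $b_i=0$.

\begin{definition}
An \emph{acceptance indicator coupling} is a measurable map $\phi$ that assigns to each $(s,z)$ a probability vector $(\phi_b(s,z))_{b\in\{0,1\}^k}$. Given a proposal coupling $\bq$, draw $z\sim\bq_s$ and then $b\sim\phi(s,z)$. We say that $\bq$ and $\phi$ \emph{generate} $\bp$ if $F_b(z)\sim\bp_s$ for every $s$. We call $\phi$
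\begin{itemize}
\item \emph{admissible} for $\bq$ if $\P(b_i=1\mid z_i)=a_i(x_i,z_i)$ almost surely, for all $s$ and $i$;
\item \emph{exact} if $\P(b_i=1\mid z_1,\dots,z_k)=a_i(x_i,z_i)$ almost surely, for all $s$ and $i$.
\end{itemize}
We say that $\bq$ \emph{generates} $\bp$ if it does so with some admissible $\phi$. A kernel is a \emph{standard coupling} if it is generated by a proposal coupling and an exact $\phi$.
\end{definition}

An exact $\phi$ is admissible. Admissibility fixes the law of each pair $(z_i,b_i)$, so any kernel generated with an admissible $\phi$ is a transition coupling.

\begin{definition}
Given $s$, write $w\preceq z$ if $w_i\in\{x_i,z_i\}$ for every $i$, that is, if $w=F_b(z)$ for some $b$. This is a partial order on $\X^k$ with least element $s$. A measurable set $U\subset\X^k$ is \emph{$s$-increasing} if $w\in U$ and $w\preceq z$ imply $z\in U$.
\end{definition}

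\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $P_1,\dots,P_k$ be MH-like kernels and let $\bp\in\Gamma(P_1,\dots,P_k)$.
\begin{enumerate}
\item A proposal coupling $\bq$ generates $\bp$ if and only if
\begin{equation}\label{eq:order}
\bp_s(U)\le\bq_s(U)\quad\text{for every $s$ and every $s$-increasing set $U$.}
\end{equation}
\item At least one proposal coupling satisfies \eqref{eq:order}.
\item For every $\bq$ satisfying \eqref{eq:order}, there is an exact acceptance indicator coupling that together with $\bq$ generates a standard coupling $\tp$ with
\[
\chi^2(\bp_s\,\|\,\tp_s)\le k\quad\text{for every }s.
\]
\item For each $k$, the constant in Part 3 is the best possible. This holds even if $\tp$ may be any standard coupling and $P_1=\dots=P_k$ is an MH kernel on $2k$ points.
\end{enumerate}
\end{theorem}

For two copies of one kernel on a Polish space, the existence of a generating $\bq$ is the theorem of O'Leary and Wang, and our proof of Part 2 follows their idea of redrawing rejected proposals independently. They also point out the role of the order of Peskun and Tierney \cite{Peskun,Tierney}, which is \eqref{eq:order} for a single chain.

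Part 1 is a statement of Strassen type. On a Polish space, the monotone coupling it requires can be obtained from Strassen's theorem \cite{Strassen}; see \cite{Leskela} for kernel versions. We give a direct proof that covers our more general spaces and yields measurability in $s$.

\subsection{Existence of a proposal coupling}

\begin{lemma}\label{lem:prop}
For every transition coupling $\bp$, some proposal coupling satisfies \eqref{eq:order}.
\end{lemma}

\begin{proof}
Put $\rho_i(x,A)=Q_i(x,A)-P_i(x,A\setminus\{x\})$. This is a nonnegative kernel with total mass $r_i(x)=P_i(x,\{x\})$. Draw $X\sim\bp_s$. If $X_i\ne x_i$, set $z_i=X_i$. Otherwise draw $z_i$ from $\rho_i(x_i,\cdot)/r_i(x_i)$, independently over $i$, taking $z_i=x_i$ in the null case $r_i(x_i)=0$.

The law $\bq_s$ of $z$ is a composition of kernels, so it is measurable in $s$. Its $i$th marginal is $P_i(x_i,\cdot\setminus\{x_i\})+\rho_i(x_i,\cdot)=Q_i(x_i,\cdot)$. Since $X\preceq z$, condition \eqref{eq:order} holds.
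\end{proof}

\subsection{Existence of an acceptance indicator coupling}

We use the finite supply--demand theorem \cite{Gale}. Let $\mu,\nu$ be probability vectors on a finite set with a relation $\preceq$. If
\[
\mu(\mathcal D)\le\nu\big(\{C: D\preceq C\text{ for some }D\in\mathcal D\}\big)
\]
for every subset $\mathcal D$, then $\mu$ and $\nu$ have a coupling supported on the pairs $(D,C)$ with $D\preceq C$.

The sets $E_1,\dots,E_m$ generate a finite partition of $\X$. An \emph{$m$-cell} is a product of $k$ parts of this partition. For fixed $s$, each $F_b$ maps every $m$-cell into a single $m$-cell. Let $H_s$ be the Hilbert space $L^2(\bq_s;\mathbb R^{\{0,1\}^k})$. Let $\mathcal K_m(s)$ be the set of $\psi\in H_s$ whose values are almost everywhere probability vectors and which satisfy
\begin{equation}\label{eq:cells}
\sum_b\int\psi_b(z)\,1(F_b(z)\in D)\,\bq_s(dz)=\bp_s(D)\quad\text{for every $m$-cell }D.
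\end{equation}
These sets are closed and convex, lie in the unit ball, and decrease with $m$.

\begin{lemma}\label{lem:finite}
Assume \eqref{eq:order}. Then $\mathcal K_m(s)$ is nonempty, and its unique element of least norm has a version $\phi^m(s,z)$ that is jointly measurable.
\end{lemma}

\begin{proof}
For $m$-cells, write $D\preceq C$ if each factor $D_i$ equals $C_i$ or contains $x_i$. This relation is reflexive and transitive, and it holds exactly when $F_b(C)\subset D$ for some $b$. Choose one such $b=b(D,C)$.

Given a family $\mathcal D$ of cells, let $U$ be the union of all cells $C$ with $D\preceq C$ for some $D\in\mathcal D$. If $w\preceq z$, the cells of $w$ and $z$ are related in the same way, so $U$ is $s$-increasing. Hence $\bp_s(\bigcup\mathcal D)\le\bp_s(U)\le\bq_s(U)$. The supply--demand theorem gives a coupling $f(D,C)$ of $(\bp_s(D))_D$ and $(\bq_s(C))_C$ supported on $D\preceq C$. On each cell $C$ with $\bq_s(C)>0$, set
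\[
\psi_b=\frac1{\bq_s(C)}\sum_{D\preceq C:\ b(D,C)=b}f(D,C).
\]
Then $\psi\in\mathcal K_m(s)$.

The indicators in \eqref{eq:cells} are constant on cells. Averaging over cells therefore preserves $\mathcal K_m(s)$, and it does not increase the norm. So the element of least norm is constant on cells. Give it the uniform vector as its value on null cells. Its values are then the unique solution of a finite quadratic program whose data are the numbers $\bp_s(D)$ and $\bq_s(C)$ and the cell containing $s$. For each choice of that cell, the solution is a semialgebraic function of the numbers by the Tarski--Seidenberg theorem, and is therefore Borel. The data are measurable in $s$.
\end{proof}

\begin{lemma}\label{lem:limit}
If \eqref{eq:order} holds, then $\bq$ generates $\bp$.
\end{lemma}

\begin{proof}
Let $c_m(s)=\|\phi^m(s,\cdot)\|^2$. These measurable functions increase to a limit $c(s)\le1$. For $l\ge m$ we have $\phi^l\in\mathcal K_m(s)$, so $\langle\phi^l-\phi^m,\phi^m\rangle\ge0$ and
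\[
\|\phi^l-\phi^m\|^2\le c_l(s)-c_m(s).
\]
Thus $\phi^m(s,\cdot)$ converges in $H_s$ to an element of $\bigcap_m\mathcal K_m(s)$.

Let $m_j(s)$ be the least $m$ with $c(s)-c_m(s)\le4^{-j}$. The function $\phi^{m_j(s)}(s,z)$ is jointly measurable and lies within $2^{-j}$ of the limit in $H_s$. For every $s$, these functions therefore converge $\bq_s$-almost everywhere as $j\to\infty$. Let $\phi(s,z)$ be their pointwise limit where it exists, and the uniform vector elsewhere. By \eqref{eq:cells}, the law generated by $\bq$ and $\phi$ agrees with $\bp_s$ on all cells. The cells and the empty set form a generating $\pi$-system, so the two laws are equal.

Finally, reset $b_i$ to $1$ whenever $z_i=x_i$. This does not change $X=F_b(z)$. If $x_i\notin A$, then
\[
\P(z_i\in A,\,b_i=1)=\P(X_i\in A)=\int_Aa_i(x_i,u)\,Q_i(x_i,du).
\]
The outer terms also agree for $A=\{x_i\}$, because $a_i(x_i,x_i)=1$. So the modified $\phi$ is admissible.
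\end{proof}

\subsection{Restoring the exact acceptance rates}

An admissible acceptance step can be made exact by overturning some of its decisions. We keep each decision with the probability that an uncoupled chain would have made it, using one uniform variable for all the chains.

\begin{lemma}\label{lem:repair}
Let $\phi$ be admissible for $\bq$. Draw $z\sim\bq_s$, $b\sim\phi(s,z)$, and an independent $V$ uniform on $(0,1)$. Put
\[
\beta_i=\begin{cases}a_i(x_i,z_i)&\text{if }b_i=1,\\ 1-a_i(x_i,z_i)&\text{if }b_i=0,\end{cases}
\qquad
\tilde b_i=\begin{cases}b_i&\text{if }V\le\beta_i,\\ 1-b_i&\text{if }V>\beta_i,\end{cases}
\qquad W=\max_i\frac1{\beta_i}.
\]
Then the conditional law $\tilde\phi(s,z)$ of $\tilde b$ given $z$ is an exact acceptance indicator coupling, and
\[
\P(\tilde b=b\mid z,b)=1/W,\qquad \E W\le k+1.
\]
\end{lemma}

\begin{proof}
Measurability of $\tilde\phi$ is clear from the construction. Whichever value $b_i$ takes, $\P(\tilde b_i=1\mid z,b)=a_i(x_i,z_i)$. So $\tilde\phi$ is exact. Also $\tilde b=b$ exactly when $V\le\min_i\beta_i=1/W$.

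By admissibility, $\beta_i$ is the conditional probability, given $z_i$, of the value that $b_i$ actually took. Hence $\beta_i>0$ almost surely, and $\E[1/\beta_i\mid z_i]$ is the number of values of $b_i$ with positive conditional probability. This number is at most $2$. Since every $1/\beta_i$ is at least $1$,
\[
\E W\le 1+\sum_{i=1}^k\E\Big[\frac1{\beta_i}-1\Big]\le k+1.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\bq$ generates $\bp$, then \eqref{eq:order} follows from $F_b(z)\preceq z$. The converse is Lemma~\ref{lem:limit}. This proves Part 1, and Part 2 is Lemma~\ref{lem:prop}.

For Part 3, take an admissible $\phi$ from Part 1 and let $\tp$ be generated by $\bq$ and the $\tilde\phi$ of Lemma~\ref{lem:repair}. That lemma gives $\tilde\phi_b(s,z)\ge\phi_b(s,z)/W$, where $W=W(z,b)$ is almost surely finite. So the law of $(z,b)$ is absolutely continuous with respect to the law of $(z,\tilde b)$, with density at most $W$. The $\chi^2$ divergence between these laws is at most $\E W-1\le k$. The map $(z,b)\mapsto F_b(z)$ sends them to $\bp_s$ and $\tp_s$, and by Jensen's inequality it cannot increase the divergence.

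Part 4 is proved in Appendix~\ref{app:sharp}.
\end{proof}

\subsection{Simplified characterization for two chains}

\begin{corollary}\label{cor:rect}
Let $k=2$. A proposal coupling $\bq$ generates a transition coupling $\bp$ if and only if, for every $s=(x,y)$ and all $A,B\in\F$,
\begin{enumerate}
\item $\bp_s(A\times B)\le\bq_s(A\times B)$ when $x\notin A$ and $y\notin B$, and
\item $\bp_s(A\times B)\ge\bq_s(A\times B)$ when $x\in A$ and $y\in B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Rectangles of the first kind, and complements of rectangles of the second kind, are $s$-increasing. So both conditions are necessary.

Conversely, let $U$ be $s$-increasing. If $s\in U$, then $U=\X^2$ and there is nothing to prove. Otherwise put $A=\{u:(u,y)\in U\}$, $B=\{v:(x,v)\in U\}$ and $C=(A\times\X)\cup(\X\times B)$. Then $C\subset U$ and $U\setminus C\subset\{x\}^c\times\{y\}^c$. The complement of $C$ is a rectangle containing $s$, so Condition 2 gives $\bp_s(C)\le\bq_s(C)$. By the monotone class theorem, Condition 1 extends to all measurable subsets of $\{x\}^c\times\{y\}^c$, so $\bp_s(U\setminus C)\le\bq_s(U\setminus C)$. Adding the two inequalities gives \eqref{eq:order}.
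\end{proof}

Appendix~\ref{app:three} shows that product sets are not enough for three chains.

\section{Maximal kernel couplings}\label{sec:max}

We now take two copies of one kernel $P$, with proposal kernel $Q$, and fix $s=(x,y)$ with $x\ne y$. The statements below concern the measures $\bp_s$ and $\bq_s$. The proofs use only meets and densities, so by Doob's theorem they can be carried out measurably in $s$.

Write $(x',y')$ for the proposals and $(X,Y)$ for the new states. The first chain \emph{moves} if $X\ne x$ and \emph{stays} otherwise. Put
\[
p_x=P(x,\cdot\setminus\{x\}),\qquad\rho_x=Q(x,\cdot)-p_x,
\]
and use the same terms for the second chain. An admissible acceptance step amounts to a rule under which $x'$ has subprobability law $p_x$ on the event that the first chain moves, and hence $\rho_x$ on the event that it stays, and likewise for $y'$. A coupling of $\mu$ and $\nu$ is \emph{maximal} if it gives the diagonal the largest possible mass, $|\mu\wedge\nu|$. Equivalently, its part on the diagonal is $\mu\wedge\nu$.

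\subsection{The best meeting probability from a given proposal coupling}

Given $\bq$, define
\begin{align*}
\gamma(A)&=\bq_s(\{(u,u):u\in A\}), & w&=\bq_s(\{(y,x)\}),\\
\sigma_x&=\bq_s(\cdot\times\{x\})\wedge\rho_x, & \sigma_y&=\bq_s(\{y\}\times\cdot)\wedge\rho_y,\\
h_x&=p_y(\{x\})\wedge|\sigma_x|, & h_y&=p_x(\{y\})\wedge|\sigma_y|,\\
h_x^\circ&=p_y(\{x\})\wedge\sigma_x(\{y\}^c), & h_y^\circ&=p_x(\{y\})\wedge\sigma_y(\{x\}^c).
\end{align*}

\begin{theorem}\label{thm:meet}
The maximum of $\P(X=Y)$ over all couplings generated by $\bq_s$ is
\[
|\gamma\wedge p_x\wedge p_y|+\min\{h_x+h_y,\ h_x^\circ+h_y^\circ+w\}.
\]
\end{theorem}

\begin{proof}
A meeting outside $\{x,y\}$ requires both chains to move to a common proposal. On this event the law of $X$ is at most $\mu:=\gamma\wedge p_x\wedge p_y$. A meeting at $x$ requires the first chain to stay and the second to move to $y'=x$. On this event the law of $x'$ is at most $\sigma_x$ and has mass at most $p_y(\{x\})$. So the event has probability at most $h_x$, and at most $h_x^\circ$ once the proposal $(y,x)$ is excluded. The same holds at $y$, and the excluded proposal has probability $w$. This proves the upper bound.

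To attain it, choose $t_x\in[0,h_x-h_x^\circ]$ and $t_y\in[0,h_y-h_y^\circ]$ with $t_x+t_y$ as large as possible subject to $t_x+t_y\le w$. Let $\nu_x$ be $t_x\delta_y$ plus the multiple of $\sigma_x(\cdot\setminus\{y\})$ that has mass $h_x^\circ$. Then $|\nu_x|\le p_y(\{x\})$. Also $\nu_x\le\sigma_x$, because $h_x-h_x^\circ\le\sigma_x(\{y\})$. Define $\nu_y$ symmetrically.

Consider the copy of $\mu$ on the diagonal and the measures $\nu_x\otimes\delta_x$ and $\delta_y\otimes\nu_y$. Each is at most $\bq_s$. Since $\mu(\{x,y\})=0$, they overlap only at $(y,x)$, where their total mass is $t_x+t_y\le w$. So their sum is at most $\bq_s$. On these three parts of $\bq_s$, move both chains, only the second, and only the first, respectively. The remainder of $\bq_s$ has first marginal
\[
\big(p_x-\mu-|\nu_y|\delta_y\big)+\big(\rho_x-\nu_x\big),
\]
and both terms are nonnegative. On the remainder, move the first chain with probability equal to the density at $x'$ of the first term with respect to the sum. Treat the second chain likewise. This rule is admissible, and it meets with probability at least $|\mu|+|\nu_x|+|\nu_y|$, which is the stated value.
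\end{proof}

In particular, if $p_x(\{y\})=p_y(\{x\})=0$, then $\bq_s$ generates a maximal coupling if and only if $\gamma\ge p_x\wedge p_y$. For atomless proposals with densities, Algorithm 5 of \cite{WOJ} attains the value in Theorem~\ref{thm:meet}. With atoms the second term matters: in \cite[Appendix A.2]{OW} a maximal coupling is generated with $\gamma=0$.

\subsection{Maximal couplings that come from maximal proposals}

Given $\bp$, put $\ell_x(A)=\bp_s((A\setminus\{x\})\times\{y\})$ and $\ell_y(A)=\bp_s(\{x\}\times(A\setminus\{y\}))$. Define
\[
\xi=Q(x,\cdot)\wedge Q(y,\cdot)-p_x\wedge p_y,\qquad g=(\xi-\ell_x-\ell_y)^+ .
\]

\begin{theorem}
A maximal coupling $\bp_s$ is generated by some maximal proposal coupling if and only if $g\le\rho_x\wedge\rho_y$ and $|g|\le\bp_s(\{s\})$.
\end{theorem}

\begin{proof}
Since $\bp_s$ is maximal, $X$ has law $p_x\wedge p_y$ on the event that both chains move to the same point. Suppose a maximal $\bq_s$ generates $\bp_s$. The rest of its diagonal part splits as $\xi=\xi_{10}+\xi_{01}+\xi_{00}$, according to which chains move. Here $\xi_{10}\le\ell_x$ and $\xi_{01}\le\ell_y$, so $g\le\xi_{00}$. Both conditions follow, since $\xi_{00}\le\rho_x\wedge\rho_y$ and $|\xi_{00}|\le\bp_s(\{s\})$.

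Conversely, assume the conditions, and identify all the measures with their densities relative to a common dominating measure. Maximality gives $\ell_x\le(p_x-p_y)^+$ and $\ell_y\le(p_y-p_x)^+$, so $\ell_x$ and $\ell_y$ are mutually singular. With $\xi_{10}=\xi\wedge\ell_x$ and $\xi_{01}=\xi\wedge\ell_y$, we therefore have $\xi=\xi_{10}+\xi_{01}+g$. Where $\ell_x>0$ we have $p_x>p_y$, and so $\xi\le\rho_y$. Elsewhere $\xi_{10}=0$ and $g\le\rho_y$. Hence $\xi_{10}+g\le\rho_y$, and similarly $\xi_{01}+g\le\rho_x$.

Draw $(X,Y)\sim\bp_s$ and assign proposals as follows. A chain that moves has its new state as its proposal. If only the first chain moves, set $y'=X$ with probability $(d\xi_{10}/d\ell_x)(X)$, and proceed symmetrically if only the second moves. If both stay, then with probability $|g|/\bp_s(\{s\})$ draw $x'=y'$ from $g/|g|$. Now $y'$ is unassigned with probability $|\rho_y-\xi_{10}-g|$, and in that case we draw it from the normalization of this measure. Complete $x'$ likewise.

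On the events where the chains stay, the proposals have laws $\rho_x$ and $\rho_y$. So the law of $(x',y')$ is a proposal coupling that generates $\bp_s$. Its diagonal part is at least $p_x\wedge p_y+\xi=Q(x,\cdot)\wedge Q(y,\cdot)$, so it is maximal.
\end{proof}

\section{Meeting times of standard couplings}\label{sec:time}

For a chain $(X_t,Y_t)$ with kernel $\bp\in\Gamma(P,P)$, let $\tau=\min\{t\ge0:X_t=Y_t\}$ and $T(\bp)=\sup_s\E_s\tau$. Define
\[
T_*(P)=\inf\{T(\bp):\bp\in\Gamma(P,P)\},\qquad \Tstd(P)=\inf\{T(\bp):\bp\text{ standard}\}.
\]
The second quantity refers to the given proposal kernel and acceptance function.

\begin{theorem}\label{thm:time}\leavevmode
\begin{enumerate}
\item Every MH-like kernel satisfies $\Tstd\le e\,T_*\,3^{T_*}$.
\item For every $\eta\in(0,1/3]$ there is a $c>0$ with the following property. For all large integers $m$, there is a Metropolis chain on a finite connected regular graph, with simple random walk proposals and unnormalized target values in $\{1-2\eta,\,1-\eta,\,1\}$, such that
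\[
T_*\le3m\qquad\text{and}\qquad\Tstd\ge e^{cm}.
\]
\end{enumerate}
Consequently $\sup\{\Tstd(P):T_*(P)\le T\}=e^{\Theta(T)}$ as $T\to\infty$.
\end{theorem}

\subsection{The upper bound}

\begin{proof}[Proof of Part 1]
Take $\bp$ with $0<T:=T(\bp)<\infty$; the other cases are trivial. Represent $\bp$ by Theorem~\ref{thm:main}, and let $\tp$ be the standard coupling given by Lemma~\ref{lem:repair}. Run the $\bp$-chain with variables $(z_t,b_t)$, and form $W_t$ and $\tilde b_t$ from independent uniforms $V_t$. Let the $\tp$-chain use $(z_t,\tilde b_t)$ up to and including the first step with $\tilde b_t\ne b_t$, and let it run independently afterwards.

Given the whole sequence $(z_t,b_t)$, the two chains agree through time $\tau$ with probability at least $\prod_{t<\tau}W_t^{-1}$. Given the past, $\log W_t$ is nonnegative and has mean at most $\log3$. Hence $\E_s\sum_{t<\tau}\log W_t\le T\log3$. Put $\theta=T/(T+1)$, and write $\tilde\tau$ for the meeting time of the $\tp$-chain. By Jensen's inequality, for every $s$,
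\[
\E_s\,\theta^{\tilde\tau}\ \ge\ \E_s\Big[\theta^\tau\prod_{t<\tau}W_t^{-1}\Big]\ \ge\ \theta^T3^{-T}\ \ge\ e^{-1}3^{-T}.
\]

Now divide time into blocks with independent lengths $G_j$, independent of the chain, where $\P(G_j\ge t)=\theta^t$ for $t\ge0$. Then $\E G_j=T$. From any state, the $\tp$-chain meets by the end of the next block with probability at least $e^{-1}3^{-T}$. The expected number of blocks needed is at most $e3^T$, so Wald's identity gives $T(\tp)\le eT3^T$. Taking the infimum over $\bp$ finishes the proof.
\end{proof}

\subsection{A Metropolis chain on words}

The chain for Part 2 repeatedly erases half of a binary word and refills it at random. Two chains that erase and refill together roughly halve their distance each time. We choose the target so that, under any standard coupling, each erasure has a fixed chance of driving the chains far apart.

Let $m\ge8$ and $n=2^m$. The set of \emph{sites} is $I=\mathbb F_2^m\times\mathbb F_2$, so $|I|=2n$. Let $\mathcal S$ be the family of graphs $\{(t,f(t)):t\in\mathbb F_2^m\}$ of polynomial functions $f:\mathbb F_2^m\to\mathbb F_2$ of degree at most two. It has $N=2^{1+m+\binom m2}$ members. A nonzero function of this kind is nonzero at $n/4$ or more points, by the minimum distance of the Reed--Muller code \cite[Chapter 13]{MS}. Thus
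\begin{equation}\label{eq:code}
|S|=n\quad\text{and}\quad|S\setminus S'|\ge n/4\qquad\text{for distinct }S,S'\in\mathcal S.
\end{equation}
For uniform $f$, the values $f(t)$ are pairwise independent fair bits. So a uniform $S$ contains each site with probability $1/2$, and the indicators of distinct sites have nonpositive covariance. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\P\big(|D\setminus S|<|D|/4\big)\le4/|D|\qquad\text{for nonempty }D\subset I.
\end{equation}

A \emph{full word} is an element $u$ of $\{0,1\}^I$. For $S\in\mathcal S$, the \emph{partial word} $u^S\in\{0,1,*\}^I$ is obtained by replacing the letters of $u$ on $S$ with $*$.

\begin{lemma}\label{lem:color}
The partial words can be colored red and blue so that, for any two distinct full words $u$ and $v$, the colors of $u^S$ and $v^S$ differ for at least $N/8$ sets $S\in\mathcal S$.
\end{lemma}

\begin{proof}
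Color the partial words independently and uniformly. Fix a site where $u$ and $v$ differ. Exactly $N/2$ sets $S$ omit this site, and the corresponding words $u^S,v^S$ are all distinct. The number of these $S$ that give different colors is binomial with parameters $N/2$ and $1/2$. By Hoeffding's inequality it is below $N/8$ with probability at most $e^{-N/16}$. There are fewer than $2^{4n}$ pairs $(u,v)$, and $N\ge2^{29}n$, so a union bound finishes the proof.
\end{proof}

Fix such a coloring. The vertices of our graph are $2N$ copies of each full word and $2^{n+1}$ copies of each partial word. Join every copy of $u$ to every copy of $u^S$, for all $u$ and $S$. A partial word has $2^n$ completions, so every vertex has degree $N2^{n+1}$. The graph is connected because $\mathcal S$ covers $I$. Assign target weights as follows:
\begin{itemize}
\item every copy of a full word has weight $1$;
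\item every copy of a red word has weight $1-\eta$;
\item half the copies of a blue word have weight $1$, and half have weight $1-2\eta$.
\end{itemize}
Let $P$ be the Metropolis kernel for these weights with simple random walk proposals. The copies of each partial word have mean weight $1-\eta$, so $P$ acts as follows.

From a copy of a full word $u$, the chain stays with probability $\eta$. Otherwise it moves to a copy of $u^S$, with $S$ uniform. From a copy of a partial word it always moves, filling the erased sites with independent fair bits. After any move, given the new word, the copy is chosen with probability proportional to its weight.

Call a pair of vertices \emph{mixed} if one word is full and the other is partial.

\begin{lemma}\label{lem:fast}
$T_*(P)\le\eta^{-1}+\frac52(m+3)$.
\end{lemma}

\begin{proof}
From two full words, let both chains stay or both erase the same set. From two partial words, fill the erased sites from one common uniform element of $\{0,1\}^I$. From a mixed pair, move independently. When both chains move to the same word, choose the same copy. This defines a transition coupling.

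A mixed pair becomes a pair of full words with probability $\eta$ at each step, and otherwise remains mixed. Two partial words become full in one step. So both words are full after an expected time of at most $1/\eta$.

The chains then perform rounds of erasing and refilling, with independent uniform sets $S_1,S_2,\dots$. Each round has mean length $1+(1-\eta)^{-1}\le5/2$, independently of the sets. The chains have met by the end of the first round $R$ for which $S_1\cup\dots\cup S_R=I$. Finally,
\[
\E R\le\sum_{r\ge0}\min\{1,\,2n\,2^{-r}\}=m+3.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Let $d_t$ be the Hamming distance in $\{0,1,*\}^I$ between the words of $X_t$ and $Y_t$. Call the pair \emph{far} if $d_t\ge n/16$. By \eqref{eq:code}, a mixed pair is far, and so is a pair of partial words with different erased sets. All probabilities in the next two lemmas are conditional on the history up to time $t$.

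\begin{lemma}\label{lem:drop}
Under any transition coupling, if $d_t=d\ge1$, then $\P(d_{t+1}<d/32)\le32/d$.
\end{lemma}

\begin{proof}
Since $d\le2n$, a far pair has distance at least $d/32$. There are three cases.

Suppose the words are full, say $u$ and $v$, and differ on the set $D$. The next pair is unchanged, or is far, or has words $u^S$ and $v^S$ for a common $S$. In the last case its distance is $|D\setminus S|$. Applying \eqref{eq:cheb} to the set erased by the first chain bounds the probability by $4/d$.

Suppose the words are partial with the same erased set. Then refilling cannot decrease the distance.

Otherwise, by \eqref{eq:code}, there is a set $J$ of at least $n/4$ sites that are all erased in one word, say the first, and none of which is erased in the second. After the step the first word is full. If the second is then partial, the pair is far. If the second is full, its letters on $J$ have not changed. The new letters of the first word on $J$ are independent fair bits. By Chebyshev's inequality they differ from the old letters of the second word at $|J|/4\ge n/16$ or more sites, except with probability at most $4/|J|\le32/d$.
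\end{proof}

\begin{lemma}\label{lem:reset}
Under any standard coupling, if $d_t\ge1$, then with probability at least $\eta/8$ the pair is far at one of the times $t$, $t+1$, $t+2$.
\end{lemma}

\begin{proof}
Suppose first that the words are distinct full words $u$ and $v$. The first chain proposes a copy of $u^S$ with $S$ uniform. By Lemma~\ref{lem:color}, with probability at least $1/8$ the colors of $u^S$ and $v^S$ differ. Condition on any pair of proposals for which this happens, and let the second proposal be a copy of $v^{S'}$. Because the acceptance step is exact, each proposal is still accepted with probability equal to its weight.

If $S'\ne S$, the first chain accepts with probability at least $1-2\eta\ge\eta$. The pair is then far, whatever the second chain does. If $S'=S$, one proposal is red and the other is blue, so their weights differ by $\eta$. With probability at least $\eta$ exactly one is accepted, and the pair is then mixed. So the pair is far at time $t+1$ with probability at least $\eta/8$.

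The only other pairs with $d_t\ge1$ that are not far consist of distinct partial words with the same erased set. These become distinct full words at time $t+1$, and the previous argument applies.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:time}]
Lemma~\ref{lem:fast} gives $T_*\le3m$ for large $m$. Now run any standard coupling from two complementary full words. Put $\sigma=\min\{t:d_t<\sqrt n\}$, so that $\sigma\le\tau$. Put $L=\lfloor(m-8)/30\rfloor$, so that
\[
(n/16)\,32^{-3L}\ge\sqrt n .
\]
If $\sigma\le t$, then one of the following holds for some $j\in\{0,\dots,t-1\}$:
\begin{enumerate}
\item[(a)] $d_j\ge\sqrt n$ and $d_{j+1}<d_j/32$;
\item[(b)] $1\le d_i<n/16$ for all $i=j+1,\dots,j+3L$.
\end{enumerate}
Indeed, suppose (a) fails for every such $j$, and let $j$ be the last time before $\sigma$ at which the pair is far. Then $\sqrt n>d_\sigma\ge(n/16)\,32^{-(\sigma-j)}$. So $\sigma-j>3L$, and (b) holds.

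For fixed $j$, Lemma~\ref{lem:drop} bounds the probability of (a) by $32/\sqrt n$. Lemma~\ref{lem:reset}, applied to $L$ successive triples of times, bounds the probability of (b) by $(1-\eta/8)^L$. Hence
\[
\P(\tau\le t)\le t\varepsilon,\qquad\text{where }\varepsilon=32\cdot2^{-m/2}+(1-\eta/8)^L .
\]
It follows that $\E\tau\ge\sum_{t\ge0}(1-t\varepsilon)^+\ge1/(2\varepsilon)$. For large $m$ this is at least $e^{cm}$, with $c>0$ depending only on $\eta$.
\end{proof}

The proof uses only the conditional law of each step given the past. The lower bound therefore also holds when the proposal coupling and the exact acceptance step are chosen anew at each iteration, using the entire history.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} describes all the proposal couplings that can appear in a two-step representation of a given transition coupling. It also gives the exact worst-case $\chi^2$ distance from the standard couplings. Theorem~\ref{thm:time} shows that the freedom to vary acceptance probabilities in the representation of \cite{OW} can be worth an exponential factor in meeting time, and never more.

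Two questions remain open. We have not determined the best base of the exponential in Theorem~\ref{thm:time}; we show only that it exceeds $1$ and is at most $3$. Also, our lower bound uses a specially built graph and an irregular target. It does not exclude a polynomial or even constant-factor comparison for Gaussian proposals and smooth log-concave targets, which would be consistent with the findings of \cite{PS}.

\appendix
\section{Simple examples}

\subsection{The constant $k$ is optimal}\label{app:sharp}

Let $\X=\{1,\dots,k,1',\dots,k'\}$ with the uniform target, and let $0<\epsilon<1/k$. Define proposals by
\[
Q(i,j')=\epsilon\ \ (j\ne i),\qquad Q(i,i')=1-(k-1)\epsilon,\qquad Q(j',i)=\epsilon\ \ (\text{all }i),\qquad Q(j',j')=1-k\epsilon .
\]
The MH rule gives $a(i,i')=\alpha:=\epsilon/(1-(k-1)\epsilon)$ and accepts all other proposals. So $P(i,j')=\epsilon$ for all $i$ and $j$. At $s=(1,\dots,k)$, let $\bp_s$ put mass $\epsilon$ on each point $(j',\dots,j')$ and mass $1-k\epsilon$ on $s$. Use the independent coupling at all other states.

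To reach $(j',\dots,j')$, every chain must propose $j'$. This has probability at most $\epsilon$, because $k\ge2$. Under a standard coupling $\tp$, chain $j$ then accepts with probability $\alpha$. So $\tp_s$ gives this point mass at most $\epsilon\alpha$, and
\[
1+\chi^2(\bp_s\,\|\,\tp_s)\ \ge\ k\,\frac{\epsilon^2}{\epsilon\alpha}+(1-k\epsilon)^2 .
\]
The right side tends to $k+1$ as $\epsilon\to0$. This proves Part 4 of Theorem~\ref{thm:main}.

\subsection{Product sets do not suffice for three chains}\label{app:three}

Let $\X=\{0,1\}$, with uniform proposals, $a\equiv1$, and $s=(0,0,0)$. Let $\bp_s$ be uniform on the vectors with an even number of ones, and let $\bq_s$ be uniform on those with an odd number. Both have pairwise independent fair coordinates, so they agree on every product set that has a factor equal to $\X$.

The remaining nonempty product sets are single points. The only increasing one is $\{(1,1,1)\}$, where $\bp_s\le\bq_s$. The only one containing $s$ is $\{s\}$, where $\bp_s\ge\bq_s$. So the analogues of both conditions of Corollary~\ref{cor:rect} hold. However, the increasing set $U$ of vectors with at least two ones has $\bp_s(U)=3/4$ and $\bq_s(U)=1/4$, so $\bq_s$ does not generate $\bp_s$.

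\end{document}
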